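\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
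\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\begin{document}

\title[Energy identity for intrinsic stationary biharmonic maps]{A Short Proof of the Energy Identity for Intrinsic Stationary Biharmonic Maps into Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the energy identity of Guo-Kang-Liu-Qi for intrinsic stationary biharmonic maps into compact homogeneous spaces in supercritical dimensions. On a suitable four-dimensional slice the covariant Hessians are bounded in $W^{1,4/3}$, and the identity follows from the Pythagorean theorem in $L^2$. The proof needs no $\varepsilon$-regularity theorem, no neck analysis and no Lorentz spaces.
\end{abstract}

\maketitle

\section{Introduction}

An energy identity says that the energy lost along a weakly convergent sequence of critical points is exactly the energy of finitely many bubbles. Above the critical dimension the loss occurs along a set of positive dimension. Lin-Rivi\`ere \cite{LR} were the first to handle this situation, for stationary harmonic maps into spheres. This paper concerns the corresponding fourth order problem.

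Let $N\subset\R^m$ be a smooth closed Riemannian manifold with second fundamental form $A$ and nearest point projection $\Pi_N$. Let $P(p)$ be the orthogonal projection onto $T_pN$. For a bounded domain $\Omega\subset\R^n$, the space $H^2(\Omega,N)$ of Moser \cite{Moser} consists of the maps $u\in W^{1,2}(\Omega,N)$ whose covariant Hessian $H(u)=\nabla Du$, given by
$$
H_{\alpha\beta}(u)=\partial_{\alpha\beta}u+A(u)(\partial_\alpha u,\partial_\beta u),
$$
lies in $L^2$. Such a map belongs to $W^{2,1}$, and $H(u)=P(u)D^2u$ almost everywhere. We write $\nabla_\beta Du=(H_{\alpha\beta}(u))_{\alpha}$ and
$$
E(u,\Omega)=\int_\Omega|H(u)|^2\,dx,\qquad
\|u\|_{H^2(\Omega)}^2=\int_\Omega\big(|H(u)|^2+|Du|^2\big)\,dx .
$$
Repeated indices are summed.

\begin{definition}
A map $u$ is weakly intrinsic biharmonic if
\begin{equation}\label{eq:outer}
\frac{d}{dt}\Big|_{t=0}E\big(\Pi_N(u+t\phi),\Omega\big)=0\qquad\text{for all }\phi\in C_0^\infty(\Omega,\R^m).
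\end{equation}
A map $u\in H^2(\Omega,N)$ is an intrinsic stationary biharmonic map if, in addition, $H=H(u)$ satisfies
\begin{equation}\label{eq:inner}
\int_\Omega|H|^2\Div\psi=\int_\Omega\Big(4H_{\alpha\gamma}\cdot H_{\beta\gamma}\,\partial_\beta\psi^\alpha+2H_{\alpha\beta}\cdot\partial_\gamma u\,\partial_{\alpha\beta}\psi^\gamma\Big)
\end{equation}
for all $\psi\in C_0^\infty(\Omega,\R^n)$.
\end{definition}

Moser \cite{Moser} proved a monotonicity formula and an $\e$-regularity theorem for these maps. Scheven \cite{Scheven} showed that they lie in $W^{2,2}_{\loc}$ and studied their defect measures. For $n=4$ the energy identity is due to Hornung-Moser \cite{HM}. For $n\ge5$, Guo-Wang-Xiang \cite{GWX} carried the method of \cite{LR} over to extrinsic biharmonic maps into spheres, and Guo-Kang-Liu-Qi \cite{GKLQ} then treated intrinsic biharmonic maps into homogeneous spaces. For stationary harmonic maps, homogeneous targets are considered in \cite{ZZ}. General targets are covered by the much longer arguments of Naber-Valtorta \cite{NV}; see also the Hessian estimates in \cite{DWW,Li}.

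Our purpose is to give a simpler proof of the main theorem of \cite{GKLQ}.

\begin{theorem}\label{thm:main}
Let $n\ge5$ and let $N$ be a compact homogeneous Riemannian manifold. Let $u_k\in H^2(B_1^n,N)$ be intrinsic stationary biharmonic maps with $u_k\wto u$ weakly in $H^2(B_1^n)$. Assume that, as Radon measures,
$$
|\nabla Du_k|^2dx\wto|\nabla Du|^2dx+\nu,\qquad \nu=\Theta_\nu^{n-4}\,\cH^{n-4}\llcorner\Sigma,
$$
where $\Sigma\subset B_1^n$ is $(n-4)$-rectifiable. Then for $\cH^{n-4}$-a.e.\ $x\in\Sigma$ there are finitely many nonconstant smooth intrinsic biharmonic maps $\omega_1,\dots,\omega_{l_x}\colon\R^4\to N$ with
$$
\Theta_\nu^{n-4}(x)=\sum_{i=1}^{l_x}E(\omega_i,\R^4).
$$
\end{theorem}

The proof also shows that the $\omega_i$ are bubbles of the sequence at $x$. Each of them, extended constantly along the tangent plane of $\Sigma$, is a weak $W^{2,2}_{\loc}$ limit of a subsequence of $u_k(x_k+\rho_k\,\cdot)$, for some $x_k\to x$ and $\rho_k\to0$. There are three steps.
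\begin{enumerate}
\item A conservation law gives a linear equation for $H(u_k)$, and hence a bound in $W^{1,4/3}_{\loc}$. On $\R^4$ the same equation gives smoothness and an energy gap.
\item After blowing up, we choose four-dimensional slices which inherit this bound and whose energies tend to $\Theta_\nu^{n-4}(x)$.
\item From the Hessians on the slices we subtract a maximal family of rescaled weak limits. These are asymptotically orthogonal in $L^2$, and an interpolation inequality forces the remainder to vanish.
\end{enumerate}

The plan of the first two steps comes from \cite{LR,GWX,GKLQ}. The proof in \cite{GKLQ} also needs $\e$-regularity, the construction of a first bubble, a reduction to the case of one bubble, an $L^{(2,\infty)}$ estimate on the neck, and a $W^{3,(4/3,1)}$ estimate to pair with it. Step (3) makes all of these unnecessary. It is a simple case of the profile decomposition of Solimini \cite{Solimini} and G\'erard \cite{Gerard}, which has its roots in \cite{BC,Struwe}. The point is that an ordinary $L^{4/3}$ bound on the slice is enough for this argument, and that its profiles can be recognized as biharmonic maps by weak convergence alone.

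The conservation law is the following. Its first assertion is \cite[Theorem 1.3]{GKLQ}, for which we give a shorter derivation by Noether's argument. Killing fields were used in this way by H\'elein \cite{Helein} for harmonic maps and by Hornung-Moser \cite{HM2} for biharmonic maps.

\begin{theorem}\label{thm:law}
If $u\in W^{2,2}_{\loc}(\Omega,N)$ is weakly intrinsic biharmonic, then
\begin{equation}\label{eq:law}
\partial_{\alpha\beta}\big(H_{\alpha\beta}(u)\cdot Z(u)\big)=2\,\partial_\beta\big(H_{\alpha\beta}(u)\cdot\partial_\alpha(Z(u))\big)
\end{equation}
in distributions, for every Killing field $Z$ on $N$. Conversely, if $N$ is homogeneous, a smooth map satisfying \eqref{eq:law} for every $Z$ is intrinsic biharmonic.
\end{theorem}

No result on harmonic or biharmonic maps is used without proof. Besides basic Sobolev space theory, we use the Hardy-Littlewood maximal theorem, the Hardy-Littlewood-Sobolev inequality, the Calder\'on-Zygmund $L^p$ and weak $(1,1)$ estimates \cite{Stein}, and two textbook facts of measure theory stated in Section \ref{sec:reduction}.

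\section{Conservation law}

\subsection{Homogeneous spaces}

From now on the isometry group of $N$ acts transitively. Then a basis $(Z_a)$ of the space of Killing fields spans every tangent space, so $Q=\sum_aZ_a\otimes Z_a$ is positive definite on $TN$. As in \cite{Helein}, the smooth tangent fields $Y_a=Q^{-1}Z_a$ satisfy
\begin{equation}\label{eq:frame}
P(p)V=\sum_a\big(V\cdot Z_a(p)\big)Y_a(p)=\sum_a\big(V\cdot Y_a(p)\big)Z_a(p),\qquad V\in\R^m .
\end{equation}

\subsection{Proof of Theorem \ref{thm:law}}

\begin{proof}
Since $u$ is bounded, $Du\in L^4_{\loc}$ by the Gagliardo-Nirenberg inequality. Consider a variation $u_t(x)=\Psi(t,x,u(x))$ of $u$, with $\Psi$ smooth and $N$-valued, and let $V=\partial_tu_t|_{t=0}$. From $H(u_t)=P(u_t)D^2u_t$ we get, almost everywhere,
$$
\frac12\frac{d}{dt}\Big|_{t=0}|H(u_t)|^2=H_{\alpha\beta}\cdot\big(\partial_{\alpha\beta}V+dP_u(V)\,\partial_{\alpha\beta}u\big)=:\cL(V).
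$$
Thus \eqref{eq:outer} says that $\int\cL(P(u)\phi)=0$ for all $\phi\in C_0^\infty$. By mollification and dominated convergence this extends to all compactly supported $\phi\in W^{2,2}\cap W^{1,4}\cap L^\infty$. In particular it holds for $\phi=\varphi Z(u)$ with $\varphi\in C_0^\infty(\Omega)$.

Composing $u$ with an isometry does not change $|H(u)|$. Using the flow of $Z$ as a variation, we find $\cL(Z(u))=0$ almost everywhere. The Leibniz rule now gives
\begin{equation}\label{eq:noether}
\cL(\varphi Z(u))=H_{\alpha\beta}\cdot Z(u)\,\partial_{\alpha\beta}\varphi+2H_{\alpha\beta}\cdot\partial_\alpha(Z(u))\,\partial_\beta\varphi ,
\end{equation}
and integration yields \eqref{eq:law}. Conversely, let $u$ be smooth. By \eqref{eq:frame}, $P(u)\phi=\sum_a\varphi_aZ_a(u)$ with $\varphi_a\in C_0^\infty$, so \eqref{eq:law} and \eqref{eq:noether} give $\int\cL(P(u)\phi)=0$.
\end{proof}

We shall use the conservation law in the following elliptic form. We abbreviate $\partial_{\gamma\delta\mu}F_{\gamma\delta\mu}$ to $D^3\cdot F$.

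\begin{lemma}\label{lem:elliptic}
Let $u\in W^{2,2}_{\loc}(\Omega,N)$ satisfy \eqref{eq:law}. Then each of the functions $S_{\alpha\beta}=H_{\alpha\beta}(u)\cdot Z(u)$ solves an equation of the form
\begin{equation}\label{eq:elliptic}
\Delta^2S=D^3\cdot F,\qquad F=B(u)(Du,D^2u),
\end{equation}
where $B(p)$ is bilinear, smooth in $p\in N$, and independent of $u$.
\end{lemma}

\begin{proof}
As $Z$ is tangent to $N$, we have $S_{\alpha\beta}=\partial_{\alpha\beta}u\cdot Z(u)$. Third derivatives therefore cancel in
$$
R_{\gamma\alpha\beta}:=\partial_\gamma S_{\alpha\beta}-\partial_\alpha S_{\gamma\beta}=\partial_{\alpha\beta}u\cdot\partial_\gamma(Z(u))-\partial_{\gamma\beta}u\cdot\partial_\alpha(Z(u)).
$$
To justify this in distributions, mollify the factor $D^2u$. It follows that $\Delta S_{\alpha\beta}=\partial_{\alpha\gamma}S_{\beta\gamma}+\partial_\gamma R_{\gamma\alpha\beta}$. Using this formula twice, we obtain
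$$
\Delta^2S_{\alpha\beta}=\partial_{\alpha\beta}\big(\partial_{\gamma\delta}S_{\gamma\delta}\big)+\partial_{\alpha\gamma\delta}R_{\delta\beta\gamma}+\Delta\partial_\gamma R_{\gamma\alpha\beta}.
$$
Now insert \eqref{eq:law} in the first term.
\end{proof}

\section{Higher regularity via conservation law}

\subsection{Interpolation and Morrey estimates}

Let $\cM$ be the Hardy-Littlewood maximal operator, with functions extended by zero outside their domain. For a smooth function $U$ with values in a normed space, integration along rays gives
\begin{equation}\label{eq:rays}
\dashint_{B_r(x)}\|U-U(x)\|\le r\int_0^1\dashint_{B_{tr}(x)}\|DU\|\,dt\le r\,\cM(\|DU\|)(x).
\end{equation}
For a Sobolev function with $DU\in L^p$, $p>1$, the resulting bound holds for a.e.\ $x$ and all $r$ for which $B_r(x)$ lies in the domain. This follows by smooth approximation and the maximal theorem.

The next inequality is classical, and the proof is Hedberg's \cite{Hedberg}; see also \cite{Adams}.

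\begin{lemma}\label{lem:interp}
Let $1<p<\infty$, $s>0$ and $q=p+p/s$. For $f\in L^1_{\loc}(\R^n)$ with $Df\in L^p(\R^n)$,
$$
\int|f|^q\le C\,[f]_s^{\,q-p}\int|Df|^p,\qquad\text{provided that}\quad[f]_s:=\sup_{x,r}\;r^s\dashint_{B_r(x)}|f|<\infty.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:rays}, $|f|\le r\cM|Df|+r^{-s}[f]_s$ almost everywhere, for all $r>0$. Optimizing in $r$ gives $|f|^q\le C[f]_s^{q-p}(\cM|Df|)^p$. Integrate and apply the maximal theorem.
\end{proof}

We need the cases $(p,s,q)=(2,1,4)$ and $(4/3,2,2)$.

If $u\in H^2(\Omega,N)$, then $Du\in W^{1,1}$ is tangent to $N$, while $A$ is normal. Differentiating along almost every line, we get the weak derivatives
\begin{equation}\label{eq:kato}
\partial_\gamma(\partial_\alpha u\cdot\partial_\beta u)=H_{\alpha\gamma}\cdot\partial_\beta u+\partial_\alpha u\cdot H_{\beta\gamma},\qquad
\big|D|\partial_\beta u|\big|\le|\nabla_\beta Du| .
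\end{equation}
The following estimate is due to Moser \cite[Corollary 3.2]{Moser}. We include a proof, which is a smoothed version of his monotonicity formula.

\begin{lemma}\label{lem:morrey}
Let $n\ge5$, let $u\in H^2(\Omega,N)$ satisfy \eqref{eq:inner}, and let $B_{2\delta}(x_0)\Subset\Omega$. Then for $0<r\le\delta$,
$$
r^{4-n}\int_{B_r(x_0)}\big(|H(u)|^2+r^{-2}|Du|^2\big)\le C(n,\delta)\,\|u\|_{H^2(\Omega)}^2 .
$$
\end{lemma}

\begin{proof}
Take $x_0=0$. Put $X=x_\alpha\partial_\alpha$, $W=Xu$ and $\nabla_\beta W=\partial_\beta u+x_\alpha H_{\alpha\beta}$. By \eqref{eq:kato},
\begin{gather*}
2x_\alpha H_{\alpha\beta}\cdot\partial_\beta u=X|Du|^2,\qquad
\textstyle\sum_\beta|x_\alpha H_{\alpha\beta}|^2=|\nabla W|^2-(X+1)|Du|^2,\\
2x_\alpha x_\beta H_{\alpha\beta}\cdot W=(X-2)|W|^2,\qquad
2H_{\alpha\alpha}\cdot W=2\partial_\alpha(\partial_\alpha u\cdot W)-(X+2)|Du|^2 .
\end{gather*}
So \eqref{eq:inner} with $\psi=\eta(|x|^2/2)\,x$ reads
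$$
\int\big((n-4)\eta+|x|^2\eta'\big)|H|^2=\int\Big(4\eta'|\nabla W|^2-3\eta'(X+2)|Du|^2+\eta''(X-4)|W|^2\Big).
$$
Integrating $X$ by parts, we arrive at
\begin{multline*}
\int\Big[\big((n-4)\eta+|x|^2\eta'\big)|H|^2-3\big((n-2)\eta'+|x|^2\eta''\big)|Du|^2\\
-4\eta'|\nabla W|^2+\big((n+4)\eta''+|x|^2\eta'''\big)|W|^2\Big]=0 .
\end{multline*}
Let $\rho=(r^2+|x|^2)^{1/2}$. Choose $\eta$ to be $\rho^{4-n}$ times a radial cut-off function which equals $1$ on $B_\delta$ and is supported in $B_{2\delta}$. On $B_\delta$ the integrand is $n-4$ times
$$
\frac{r^2|H|^2}{\rho^{n-2}}+3(n-2)\frac{r^2|Du|^2}{\rho^{n}}+\frac{4|\nabla W|^2}{\rho^{n-2}}+(n-2)\frac{(4\rho^2+nr^2)|W|^2}{\rho^{n+2}},
$$
and all four terms are nonnegative. Outside $B_\delta$ its absolute value is at most $C(n,\delta)(|H|^2+|Du|^2)$. Since $\rho\le2r$ on $B_r$, the lemma follows.
\end{proof}

\subsection{$W^{1,4/3}$-estimate of $H(u)$}

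Let $\Gamma$ be the fundamental solution of $\Delta^2$ on $\R^n$, $n\ge4$, so that $D^3\Gamma$ is homogeneous of degree $1-n$. If $\Delta^2S=D^3\cdot F$ and $\chi$ is a cut-off function, then $S-D^3\Gamma*(\chi F)$ is a biharmonic function on the interior of $\{\chi=1\}$. The Calder\'on-Zygmund theorem therefore gives
\begin{equation}\label{eq:CZ}
\|S\|_{W^{j+1,p}(\Omega')}\le C\big(\|F\|_{W^{j,p}(\Omega'')}+\|S\|_{L^1(\Omega'')}\big)
\end{equation}
for $\Omega'\Subset\Omega''$, $j\ge0$ and $1<p<\infty$.

\begin{proposition}\label{prop:reg}
Let $n\ge5$, let $u$ be an intrinsic stationary biharmonic map with $\|u\|_{H^2(\Omega)}\le\Lambda$, and let $\Omega'\Subset\Omega$. There is $C=C(\Omega',\Omega,N,\Lambda)$ such that
\begin{gather}
\int_{\Omega'}|\partial_\beta u|^4\le C\int_\Omega\big(|\nabla_\beta Du|^2+|\partial_\beta u|^2\big)\qquad\text{for each }\beta,\label{eq:L4}\\
\|Du\|_{L^4(\Omega')}+\|D^2u\|_{L^2(\Omega')}+\|DH(u)\|_{L^{4/3}(\Omega')}\le C.\label{eq:third}
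\end{gather}
\end{proposition}

\begin{proof}
Let $\chi\in C_0^\infty(\Omega)$ equal $1$ on $\Omega'$, and put $f=\chi|\partial_\beta u|$. Then $[f]_1\le C$, by Lemma \ref{lem:morrey} on small balls and by $\|f\|_{L^1}\le C$ on the others. Lemma \ref{lem:interp} with $(p,s)=(2,1)$ and \eqref{eq:kato} give \eqref{eq:L4}.

Since $|D^2u|\le|H|+C|Du|^2$, we now have local bounds for $Du$ in $L^4$ and for $D^2u$ in $L^2$. So Theorem \ref{thm:law} and Lemma \ref{lem:elliptic} apply, with $F$ locally bounded in $L^{4/3}$. By \eqref{eq:CZ}, the functions $S^a=H\cdot Z_a(u)$ are locally bounded in $W^{1,4/3}$. Finally $H=\sum_aS^aY_a(u)$ by \eqref{eq:frame}, so $|DH|\le C\sum_a|DS^a|+C|H||Du|$.
\end{proof}

\subsection{Smoothness and energy gap in dimension $4$}

The absorption argument in the next proof is of Brezis-Kato type \cite{BK}.

\begin{proposition}\label{prop:four}
Let $\omega\in W^{2,2}_{\loc}(\R^4,N)$ be nonconstant, with $D\omega\in L^4(\R^4)$ and $H(\omega)\in L^2(\R^4)$. Suppose that $\omega$ satisfies \eqref{eq:law} for every Killing field. Then $\omega$ is a smooth intrinsic biharmonic map, and $E(\omega,\R^4)\ge\e_0$ for a constant $\e_0=\e_0(N)>0$.
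\end{proposition}

\begin{proof}
Put $h=|H(\omega)|+|D\omega|^2\in L^2$ and $Ig=|z|^{-3}*g$. By the Hardy-Littlewood-Sobolev inequality, $I$ is bounded from $L^{4/3}$ to $L^2$ and from $L^2$ to $L^4$.

The components of $S^a=H(\omega)\cdot Z_a(\omega)$ solve equations of the form \eqref{eq:elliptic}. So does $|D\omega|^2$, by \eqref{eq:kato}. In each case $|F|\le C|D\omega|h\in L^{4/3}$. Hence $S-D^3\Gamma*F$ is a biharmonic function in $L^2(\R^4)$, and so it vanishes. With \eqref{eq:frame} this gives
\begin{equation}\label{eq:pointwise}
h\le C_0\,I\big(|D\omega|\,h\big),\qquad C_0=C_0(N).
\end{equation}
Thus $\|h\|_{L^2}\le C\|D\omega\|_{L^4}\|h\|_{L^2}$, and $h\not\equiv0$. Using \eqref{eq:kato} and Sobolev's inequality, we obtain $1\le C\|D\omega\|_{L^4}\le C'\|H(\omega)\|_{L^2}$. This is the energy gap.

For a large constant $\kappa$, the positive operator $Tg=C_0I\big(\mathbf 1_{\{|D\omega|>\kappa\}}|D\omega|\,g\big)$ has norm at most $1/2$ on both $L^2$ and $L^4$. By \eqref{eq:pointwise}, $h\le Th+g_0$, where $g_0=C_0\kappa Ih\in L^4$. Iterating, and using $T^jh\to0$ in $L^2$, we find $h\le\sum_{j\ge0}T^jg_0\in L^4$.

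Hence $\omega\in W^{2,4}_{\loc}$, and $F\in L^p_{\loc}$ for all $p<4$. We now use \eqref{eq:CZ} together with
$$
D^2\omega=\sum_aS^aY_a(\omega)-A(\omega)(D\omega,D\omega).
$$
First, $S^a\in W^{1,p}_{\loc}$ for all $p<4$, so $\omega\in W^{2,q}_{\loc}$ for all $q<\infty$. Next, if $j\ge2$ and $\omega\in W^{j,q}_{\loc}$ for all $q<\infty$, then $F\in W^{j-2,q}_{\loc}$, $S^a\in W^{j-1,q}_{\loc}$ and $\omega\in W^{j+1,q}_{\loc}$ for all $q<\infty$. So $\omega$ is smooth, and it is biharmonic by Theorem \ref{thm:law}.
\end{proof}

\section{Proof of the energy identity}

\subsection{Reduction to dimension $4$}\label{sec:reduction}

Let $u_k$ be as in Theorem \ref{thm:main} and put $d=n-4$. The sequence is bounded in $H^2$. By \eqref{eq:third}, $u_k\to u$ strongly in $W^{1,2}_{\loc}$ and $Du\in L^4_{\loc}$. Two standard facts hold at $\cH^d$-a.e.\ $x_0\in\Sigma$, as $r\to0$.
\begin{itemize}
\item The measures $r^{-d}\nu(x_0+r\,\cdot)$ converge weakly to $\Theta\,\cH^d\llcorner L$, where $L$ is a $d$-plane and $\Theta=\Theta_\nu^{n-4}(x_0)<\infty$. This is the existence of tangent planes to a rectifiable measure \cite[Theorem 2.83]{AFP}.
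\item We have $r^{-d}\int_{B_r(x_0)}(|H(u)|^2+|Du|^4)\to0$. This is true $\cH^d$-a.e.\ for any locally integrable integrand \cite[Section 2.4.3]{EG}.
\end{itemize}
Fix such a point. By H\"older's inequality, also $r^{2-n}\int_{B_r(x_0)}|Du|^2\to0$. Choose coordinates $x=(y,z)\in\R^d\times\R^4$ with $L=\{z=0\}$. Given $r_j\to0$, we take $k_j\to\infty$ fast enough and rename the maps $u_{k_j}(x_0+r_j\,\cdot)$ as $u_k$. These are intrinsic stationary biharmonic maps on balls exhausting $\R^n$, and
\begin{equation}\label{eq:blowup}
|H(u_k)|^2dx\wto\Theta\,\cH^d\llcorner\{z=0\},\qquad Du_k\to0\quad\text{in }L^2_{\loc}(\R^n).
\end{equation}
In particular, Lemma \ref{lem:morrey} and Proposition \ref{prop:reg} apply on every bounded set, uniformly for large $k$.

To pass to a single slice we use a version of Allard's strong constancy lemma \cite{Allard}; compare \cite{DR} for the proof.

\begin{lemma}\label{lem:constancy}
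Let $e_k,g_k^{ij},t_k^j\in L^1(B_3^d)$ satisfy $\partial_je_k=\partial_ig_k^{ij}+t_k^j$ for $1\le j\le d$. Suppose that $g_k,t_k\to0$ in $L^1$ and that $e_k$ tends to a constant $\Theta$ in distributions. Then $e_k\to\Theta$ in measure on $B_1^d$.
\end{lemma}

\begin{proof}
Mollify at a scale so small that $e_k$ changes by $o(1)$ in $L^1(B_2)$. We may thus assume that all functions are smooth on $B_2$. Let $K$ be the fundamental solution of $\Delta$ on $\R^d$, let $\chi\in C_0^\infty(B_2)$ equal $1$ on $B_{3/2}$, and put
$$
p_k=\partial_{ij}K*(\chi g_k^{ij})+\partial_jK*(\chi t_k^j).
$$
Then $p_k\to0$ in distributions. Also $p_k\to0$ in measure on $B_1$, by the weak $(1,1)$ estimate for the first term and by $DK\in L^1_{\loc}$ for the second. The functions $e_k-p_k$ are harmonic on $B_{3/2}$ and tend to $\Theta$ in distributions, hence uniformly on $B_1$.
\end{proof}

Fix $\xi\in C_0^\infty(B_1^4)$ with $\xi=1$ near $0$.

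\begin{lemma}[Reduction Lemma]\label{lem:reduction}
There are $y_k\in B_1^d$ and $\e_k\to0$ such that, for large $k$, the slices $w_k=u_k(y_k,\cdot)$ belong to $W^{2,2}(B_2^4,N)$ and satisfy
\begin{gather}
\|Dw_k\|_{L^4(B_2^4)}+\|H(w_k)\|_{L^2(B_2^4)}+\|DH(w_k)\|_{L^{4/3}(B_2^4)}\le C,\label{eq:s1}\\
\int_{B_2^4}\xi^2|H(w_k)|^2\,dz\to\Theta,\qquad\int_{B_2^4}|z|\,|H(w_k)|^2\,dz\to0,\label{eq:s2}\\
\dashint_{B_r^d(y_k)}\|u_k(y,\cdot)-w_k\|_{L^4(B_2^4)}\,dy\le\e_kr\qquad\text{for all }0<r<1.\label{eq:s3}
\end{gather}
\end{lemma}

\begin{proof}
Write $H=H(u_k)$ and $|\nabla_yDu_k|^2=\sum_{j\le d}|\nabla_jDu_k|^2$.

\smallskip
\noindent\textbf{Claim 1.} $\nabla_yDu_k\to0$ in $L^2_{\loc}$ and $D_yu_k\to0$ in $L^4_{\loc}$.

Use $\psi=\chi\,(0,z)$ in \eqref{eq:inner}, with $0\le\chi\in C_0^\infty(\R^n)$. The matrix $D\psi$ is $\chi$ times the projection onto $\R^4$, up to an error $O(|z|)$. Therefore, by \eqref{eq:blowup},
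$$
4\int\chi\,|\nabla_yDu_k|^2\le C\int_{\supp\chi}\big(|z||H|^2+|H||Du_k|\big)\to0 .
$$
The second assertion follows from \eqref{eq:L4}.

\smallskip
\noindent\textbf{Claim 2.} The functions $e_k(y)=\int\xi^2(z)|H|^2(y,z)\,dz$ tend to $\Theta$ in measure on $B_1^d$.

Locally $H\in L^2\cap W^{1,4/3}$ and $Du_k\in L^4\cap W^{1,2}$, so we may integrate by parts once in the last term of \eqref{eq:inner}. For $j\le d$ this gives
$$
\partial_j|H|^2=\partial_\beta G_{j\beta},\qquad G_{j\beta}=2H_{j\alpha}\cdot H_{\alpha\beta}-2\,\partial_\alpha H_{\alpha\beta}\cdot\partial_ju_k .
$$
By Claim 1 and \eqref{eq:third}, $G_{j\beta}\to0$ in $L^1_{\loc}$. By \eqref{eq:blowup}, $e_k\to\Theta$ in distributions. So Lemma \ref{lem:constancy} applies, with
$$
g_k^{ij}=\int\xi^2G_{ji}\,dz,\qquad t_k^j=-\sum_{\beta>d}\int\partial_\beta(\xi^2)\,G_{j\beta}\,dz .
$$

\smallskip
We now choose $y_k$. Put $m_k(y)=\|D_yu_k(y,\cdot)\|_{L^4(B_2^4)}$ for $y\in B_2^d$, and
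\begin{align*}
a_k(y)&=\int_{B_2^4}\big(|Du_k|^4+|H|^2+|DH|^{4/3}\big)(y,z)\,dz,\\
b_k(y)&=|e_k(y)-\Theta|+\cM m_k(y)+\int_{B_2^4}\big(|z||H|^2+|\nabla_yDu_k|^2\big)(y,z)\,dz .
\end{align*}
The functions $a_k$ are bounded in $L^1(B_1^d)$, so $a_k\le C$ on at least half of $B_1^d$. The two claims, \eqref{eq:blowup} and the maximal theorem show that $b_k\to0$ in measure on $B_1^d$.

For almost every $y$, the slice $u_k(y,\cdot)$ lies in $W^{2,2}$, and its covariant Hessian is the block $(H_{\alpha\beta}(y,\cdot))_{\alpha,\beta>d}\in W^{1,4/3}$. For almost every $y$, also \eqref{eq:rays} holds at $y$ for the $L^4(B_2^4)$-valued function $U(y)=u_k(y,\cdot)$. Among these points choose $y_k$ with $a_k(y_k)\le C$ and $\e_k:=b_k(y_k)\to0$. Then \eqref{eq:s1} and \eqref{eq:s3} hold. So does \eqref{eq:s2}, because $0\le|H|^2-|H(w_k)|^2\le2|\nabla_yDu_k|^2$ on the slice.
\end{proof}

\subsection{Construction of the bubbles}

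The rescalings
$$
(\tau f)(z)=\lambda^2f(a+\lambda z),\qquad a\in\R^4,\ \lambda>0,
$$
form a group of unitary operators on vector-valued $L^2(\R^4)$, and they preserve $\|Df\|_{L^{4/3}}$. Write $\tau_k\to\infty$ if $|a_k|+|\log\lambda_k|\to\infty$. In that case $\tau_k^{-1}\to\infty$ as well, and $\tau_kf\wto0$ for each $f\in L^2$, as one checks on test functions. Otherwise a subsequence of $\tau_k$ converges strongly to a rescaling, and so do the adjoints $\tau_k^{-1}$.

A \emph{profile} of a sequence $(f_k)$ is a nonzero weak $L^2$ limit of a subsequence of $\tau_kf_k$, for some rescalings $\tau_k$. The next lemma is the case of the profile decomposition \cite{Solimini,Gerard} that we need.

\begin{lemma}\label{lem:profiles}
Suppose that $\|f_k\|_{L^2(\R^4)}^2\to\Theta$ and $\|Df_k\|_{L^{4/3}(\R^4)}\le C$, and that every profile $f$ satisfies $\|f\|_{L^2}^2\ge\e_0>0$. Then $\Theta=\sum_{i=1}^l\|f^i\|_{L^2}^2$ for finitely many profiles $f^1,\dots,f^l$.
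\end{lemma}

\begin{proof}
Consider a subsequence and rescalings $\tau_k^1,\dots,\tau_k^l$, $l\ge0$, such that
$$
\tau_k^if_k\wto f^i\ne0,\qquad\tau_k^i(\tau_k^j)^{-1}\to\infty\quad\text{for }i\ne j .
$$
The remainder $r_k=f_k-\sum_i(\tau_k^i)^{-1}f^i$ satisfies $\tau_k^ir_k\wto0$ for each $i$. Expanding the square gives
$$
\|r_k\|_{L^2}^2\to\Theta-\sum_{i=1}^l\|f^i\|_{L^2}^2 .
$$
Hence $l\le\Theta/\e_0$, and we choose the subsequence and the rescalings so that $l$ is maximal.

Suppose that the last limit is positive. Each $Df^i$ lies in $L^{4/3}$ by lower semicontinuity, so $Dr_k$ is bounded in $L^{4/3}$. Lemma \ref{lem:interp} with $(p,s)=(4/3,2)$ shows that $[r_k]_2$ stays bounded away from zero. This means that $\int_{B_1}|\tau_kr_k|\ge c>0$ for some rescalings $\tau_k$. By Rellich's theorem, $\tau_kr_k\wto f\ne0$ along a subsequence. Since $\tau_k^ir_k\wto0$, we must have $\tau_k(\tau_k^i)^{-1}\to\infty$ for each $i$. It follows that $\tau_kf_k\wto f$. So $\tau_k$ can be added to the family, which contradicts maximality.
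\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w_k$ be given by Lemma \ref{lem:reduction}, and put $f_k=\xi H(w_k)$ on $\R^4$. Then $\|f_k\|_{L^2}^2\to\Theta$ and $Df_k$ is bounded in $L^{4/3}$. We shall show that every profile is of the form $H(\omega)$, with $\omega$ as in Proposition \ref{prop:four}. Suppose that, along a subsequence,
$$
\tau_kf_k=\lambda_k^2f_k(z_k+\lambda_k\,\cdot)\wto f\ne0 .
$$

By \eqref{eq:s2}, $f_k\to0$ in $L^2$ outside every neighborhood of $0$, and hence $f_k\to0$ in $L^1$. As $\|\tau_kf_k\|_{L^1}=\lambda_k^{-2}\|f_k\|_{L^1}$ and $f\ne0$, we must have $\lambda_k\to0$. Then also $z_k\to0$, since otherwise a subsequence of $\tau_kf_k$ would tend to zero in $L^2_{\loc}$.

Put $\tilde w_k(z)=w_k(z_k+\lambda_kz)$. On any compact set, $H(\tilde w_k)=\tau_kf_k$ for large $k$. The norms in \eqref{eq:s1} are scale invariant. So a subsequence of $\tilde w_k$ converges weakly in $W^{2,2}_{\loc}$ to a map $\omega\colon\R^4\to N$ with
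$$
D\omega\in L^4(\R^4),\qquad H(\omega)=P(\omega)D^2\omega=f .
$$
In particular $\omega$ is not constant.

To obtain the equation for $\omega$, consider the intrinsic stationary biharmonic maps $v_k(y,z)=u_k(y_k+\lambda_ky,z_k+\lambda_kz)$. For fixed $R$ and large $k$, \eqref{eq:s3} with $r=R\lambda_k$ gives
$$
\dashint_{B_R^d}\|v_k(y,\cdot)-\tilde w_k\|_{L^4(B_R^4)}\,dy\le R\e_k\to0 .
$$
Thus $v_k$ converges in $L^1_{\loc}(\R^n)$ to $v(y,z):=\omega(z)$. By Lemma \ref{lem:morrey} for $u_k$, the maps $v_k$ are locally bounded in $H^2$, and hence in $W^{2,2}$ by \eqref{eq:third}. Therefore $H(v_k)\wto H(v)$ in $L^2_{\loc}$, and $Z(v_k)\to Z(v)$ strongly in $W^{1,2}_{\loc}$ for each Killing field $Z$. So \eqref{eq:law} passes from $v_k$ to $v$. Since $v$ does not depend on $y$, the map $\omega$ satisfies \eqref{eq:law} on $\R^4$.

By Proposition \ref{prop:four}, $\omega$ is a smooth intrinsic biharmonic map, and $\|f\|_{L^2}^2=E(\omega,\R^4)\ge\e_0$. Lemma \ref{lem:profiles} now provides profiles $f^i=H(\omega_i)$ with
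\[
\Theta_\nu^{n-4}(x_0)=\Theta=\sum_{i=1}^l\|f^i\|_{L^2}^2=\sum_{i=1}^lE(\omega_i,\R^4).\qedhere
\]
\end{proof}

\begin{remark*}
The proof also covers $n=4$. In that case Lemma \ref{lem:morrey} follows from \eqref{eq:kato} and the embedding $W^{1,2}\subset L^4$. No slicing is needed, and one takes $w_k=u_k$.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{Adams} D. R. Adams, \emph{A note on Riesz potentials}, Duke Math. J. \textbf{42} (1975), 765--778.

\bibitem{Allard} W. K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44} (1986), 1--28.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BC} H. Brezis and J.-M. Coron, \emph{Convergence of solutions of $H$-systems or how to blow bubbles}, Arch. Rational Mech. Anal. \textbf{89} (1985), 21--56.

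\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. \textbf{58} (1979), 137--151.

\bibitem{DWW} Z. Dai, H. Wang and W. Wang, \emph{$W^{2,1}$ estimate for stationary harmonic maps}, arXiv:2612.14977.

\bibitem{DR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016), 1017--1039.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Gerard} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. \textbf{3} (1998), 213--233.

\bibitem{GKLQ} C.-Y. Guo, Y.-T. Kang, M.-L. Liu and W.-J. Qi, \emph{Energy identity for intrinsic stationary biharmonic mappings into homogeneous spaces in supercritical dimensions}, arXiv preprint, August 2026.

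\bibitem{GWX} C.-Y. Guo, C. Wang and C.-L. Xiang, work on the energy identity for extrinsic stationary biharmonic maps into spheres (2026), as cited in \cite{GKLQ}.

\bibitem{Hedberg} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{Helein} F. H\'elein, \emph{Regularity of weakly harmonic maps from a surface into a manifold with symmetries}, Manuscripta Math. \textbf{70} (1991), 203--218.

\bibitem{HM} P. Hornung and R. Moser, \emph{Energy identity for intrinsically biharmonic maps in four dimensions}, Anal. PDE \textbf{5} (2012), 61--80.

\bibitem{HM2} P. Hornung and R. Moser, \emph{Intrinsically biharmonic maps into homogeneous spaces}, Adv. Calc. Var. \textbf{5} (2012).

\bibitem{Li} X. Li, \emph{Hessian estimates for stationary harmonic maps}, arXiv:2612.13666.

\bibitem{LR} F.-H. Lin and T. Rivi\`ere, \emph{Energy quantization for harmonic maps}, Duke Math. J. \textbf{111} (2002), 177--193.

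\bibitem{Moser} R. Moser, \emph{A variational problem pertaining to biharmonic maps}, Comm. Partial Differential Equations \textbf{33} (2008), 1654--1689.

\bibitem{NV} A. Naber and D. Valtorta, \emph{Energy identity for stationary harmonic maps}, arXiv:2401.02242.

\bibitem{Scheven} C. Scheven, \emph{An optimal partial regularity result for minimizers of an intrinsically defined second-order functional}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1585--1605.

\bibitem{Solimini} S. Solimini, \emph{A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{12} (1995), 319--337.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Struwe} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. \textbf{187} (1984), 511--517.

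\bibitem{ZZ} H. Zhang and M. Zhu, work on the energy identity for stationary harmonic maps into homogeneous manifolds (2026), as cited in \cite{GKLQ,Li}.

\end{thebibliography}

\end{document}
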